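\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{demo}[1]{%
  \trivlist
  \item[\hskip\labelsep
        {\bf #1.}]
}{%
\hfill\qedsymbol
  \endtrivlist
}

\newcommand\Nat{\mathbb{N}}
\newcommand\Int{\mathbb{Z}}
\newcommand\vectz{\boldsymbol{z}}
\newcommand\tr{\operatorname{tr}}

\title{
An elementary proof of the $(q,t)$-deformed\\ hook product formulae
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Okada's $(q,t)$-deformation of Gansner's hook product
formulae for reverse (shifted) plane partitions.
We use no symmetric functions.
Instead we remove one corner at a time, and compute the effect from a rational
function identity of Ruijsenaars, which we prove by comparing residues.
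The same induction proves Okada's conjecture for $d$-complete posets.
\end{abstract}

\section{Introduction} \label{sec:1}

Following R.~Stanley \cite{Stan}, we call an order-reversing map from a finite
poset $P$ to $\Nat = \{0,1,2,\dots\}$ a {\it $P$-partition}, and we write
$\mathcal{A}(P)$ for the set of these maps.
Order $\Int^2$ so that $(i,j) \ge (k,l)$ when $i \le k$ and $j \le l$.
A partition $\lambda$ and a strict partition $\mu$ determine the subposets
$$
D(\lambda) = \{ (i,j) : i \ge 1,\ 1 \le j \le \lambda_i \},
\quad
S(\mu) = \{ (i,j) : 1 \le i \le j \le \mu_i+i-1 \},
$$
the {\it shape} and the {\it shifted shape}.
Their $P$-partitions are the reverse plane partitions and the reverse shifted
plane partitions.

Let $P$ be one of these posets.
The {\it hook} $H_P(i,j)$ consists of the cell $(i,j)$, the cells to its right
in row $i$, the cells below it in column $j$ and, if $P$ is shifted, all cells
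of row $j+1$.
The {\it content} of $(i,j)$ is $j-i$.
For $\sigma \in \mathcal{A}(P)$ and $H \subset P$, we put
$$
\vectz^{\tr(\sigma)} = \prod_{(i,j) \in P} z_{j-i}^{\sigma_{i,j}},
\qquad
\vectz[H] = \prod_{(i,j) \in H} z_{j-i}.
$$
E.~Gansner \cite{Gan} proved that
$\sum_\sigma \vectz^{\tr(\sigma)} = \prod_{x \in P} (1-\vectz[H_P(x)])^{-1}$.

S.~Okada \cite{Oka} deformed this formula by two indeterminates $q$ and $t$.
We suppress them from the notation and write
\begin{equation}
f(n;m) = \prod_{i=0}^{n-1} \frac{1-q^i t^{m+1}}{1-q^{i+1} t^m},
\qquad
F(u) = \prod_{i \ge 0} \frac{1-q^i t u}{1-q^i u} = \sum_{k \ge 0} f(k;0) u^k,
\label{eq:fF}
\end{equation}
where the last equality is the $q$-binomial theorem.
Reading $\sigma_{k,l}$ as $0$ whenever $k \le 0$ or $l \le 0$, we define
\begin{align*}
U_{i,j}(\sigma)
 &=
\prod_{m \ge 0}
\frac{ f(\sigma_{i,j}-\sigma_{i-m,j-m-1};m) }{ f(\sigma_{i,j}-\sigma_{i-m,j-m};m) }
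\cdot
\frac{ f(\sigma_{i,j}-\sigma_{i-m-1,j-m};m) }{ f(\sigma_{i,j}-\sigma_{i-m-1,j-m-1};m) },
\\
U'_i(\sigma)
 &=
\prod_{m \ge 0}
\frac{ f(\sigma_{i,i}-\sigma_{i-2m-1,i-2m};2m) }{ f(\sigma_{i,i}-\sigma_{i-2m,i-2m};2m) }
\cdot
\frac{ f(\sigma_{i,i}-\sigma_{i-2m-2,i-2m-1};2m+1) }{ f(\sigma_{i,i}-\sigma_{i-2m-2,i-2m-2};2m+1) }.
\end{align*}

\begin{theorem} \label{thm:main}
\cite[Theorem~1.2]{Oka}
\begin{enumerate}
\item[(a)]
For a partition $\lambda$, put
$W_{D(\lambda)}(\pi) = \prod_{(i,j) \in D(\lambda)} U_{i,j}(\pi)$. Then
$$
\sum_{\pi \in \mathcal{A}(D(\lambda))} W_{D(\lambda)}(\pi) \vectz^{\tr(\pi)}
 =
\prod_{x \in D(\lambda)} F( \vectz[H_{D(\lambda)}(x)] ).
$$
\item[(b)]
For a strict partition $\mu$, put
$W_{S(\mu)}(\sigma) = \prod_{i<j} U_{i,j}(\sigma) \prod_i U'_i(\sigma)$,
the products running over the off-diagonal and the diagonal cells of $S(\mu)$
respectively. Then
$$
\sum_{\sigma \in \mathcal{A}(S(\mu))} W_{S(\mu)}(\sigma) \vectz^{\tr(\sigma)}
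 =
\prod_{x \in S(\mu)} F( \vectz[H_{S(\mu)}(x)] ).
$$
\end{enumerate}
\end{theorem}

Okada's proof rests on the theory of Macdonald symmetric functions
\cite[Chap.~VI]{Mac}.
It needs the explicit Pieri coefficients, a commutation relation for the Pieri
operators, the Cauchy identity and, for (b), an identity of Schur--Littlewood type.
Part (a) was also obtained by S.~Adachi (see \cite{Oka}), extending the
rectangular case due to M.~Vuleti\'c \cite{Vu}.
Closely related products occur as vertex functions of zero-dimensional quiver
varieties \cite{DS, DJ}.

The aim of this paper is to prove Theorem~\ref{thm:main} from first principles.
The only result that we quote for this purpose is the $q$-binomial theorem.
We show that deleting a corner of $P$ splits off a single factor $F$ from the
generating function and changes the variables by a reflection.
The reason is that a certain sum over the subsets of a finite set is a
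palindromic polynomial.

The two ingredients come from different subjects.
At $q=t$, the induction on corners is the toggle argument of I.~Pak \cite{Pak};
see also S.~Hopkins \cite{Hop} and, for $d$-complete posets,
S.~Nguyen, J.~Vulakh and D.~Woodruff \cite{NVW}.
The palindromic sum is the trigonometric case of an identity of
S.~Ruijsenaars \cite[Theorem~A.2]{Rui}.
We specialize it along geometric progressions, a technique found in \cite{KN}
and applied to this very identity by M.~Halln\"as, E.~Langmann, M.~Noumi and
H.~Rosengren \cite[Section~4]{HLNR}.
Transformations of the resulting kind go back to \cite{LSW} and also arise from
wall-crossing \cite{OS, Yos}.
Thus we claim no novelty for the identities of Section~\ref{sec:2}, although
we prove them in full.
What we add is that Okada's weight, restricted to one diagonal, is exactly
their summand, and that this suffices.

Okada also conjectured a version of Theorem~\ref{thm:main} for all $d$-complete
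posets.
He verified it for shapes, shifted shapes (by an argument of M.~Ishikawa) and
rooted trees, and Ishikawa \cite{Ish} added birds and banners.
A proof of a related factorization for ADE quiver varieties, by H.~Nakajima,
A.~Okounkov and Z.~Zhou, is reported as work in progress in \cite{DKL}.
We know of no earlier proof of the whole conjecture; it follows from our
induction and the known structure of these posets.

The sections are arranged as follows.
Section~\ref{sec:2} computes the sum over one diagonal, and
Section~\ref{sec:3} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:4}, which is not needed for Theorem~\ref{thm:main}, treats
$d$-complete posets.

\section{Summation over one diagonal} \label{sec:2}

Fix $n \ge 1$ and integers
$$
0 \le a_1 \le b_1 \le a_2 \le b_2 \le \cdots \le a_n \le b_n,
\qquad
e_1 < e_2 < \cdots < e_n.
$$
We put $e_{ij} = e_j - e_i$ and $L = a_1 + \cdots + a_n + b_1 + \cdots + b_{n-1}$.
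For an integer vector $s = (s_1, \dots, s_n)$ with $a_i \le s_i \le b_i$, we write
$|s| = \sum_i s_i$ and
\begin{multline}
\overline{V}(s)
 =
\prod_{i \le j} f(s_j-a_i;e_{ij}) f(b_j-s_i;e_{ij})
\\
\times
\prod_{i<j}
\frac{ f(s_j-b_i;e_{ij}-1) f(a_j-s_i;e_{ij}-1) }
     { f(s_j-s_i;e_{ij}) f(s_j-s_i;e_{ij}-1) }.
\label{eq:V}
\end{multline}
Deleting the factors that contain $b_n$ leaves a weight $V(s)$, defined for all
$s_n \ge a_n$.
Deleting also those that contain $s_n$ leaves a weight $V'(s')$, where
$s' = (s_1, \dots, s_{n-1})$.

\begin{theorem} \label{thm:local}
With $a_i \le s_i \le b_i$ for $i<n$ in both sums, and $s_n \ge a_n$ in the first,
we have
$$
\sum_s V(s) u^{|s|} = F(u) \sum_{s'} V'(s') u^{L-|s'|}.
$$
\end{theorem}

For $n=1$ this is the expansion of $F$ in (\ref{eq:fF}).
For $q=t$ all weights are $1$, and it follows from the toggles
$s_i \mapsto a_i+b_i-s_i$ ($i<n$).
In general we replace the toggles by a symmetry built from the function
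$$
K(y) = \frac{(1-qy)(1-ty/q)}{(1-y)(1-ty)},
$$
which satisfies $K(0) = K(\infty) = 1$ and $K(1/(ty)) = K(y)$.
The first step is Ruijsenaars' identity.

\begin{lemma} \label{lem:1}
Let $J$ be a finite set and $y_k$ ($k \in J$) indeterminates. The polynomial
$$
E_J(u) = \sum_{I \subset J} u^{|I|} \prod_{k \in I,\ l \in J \setminus I} K(y_l/y_k)
$$
satisfies $E_J(u) = u^{|J|} E_J(1/u)$.
\end{lemma}

\begin{demo}{Proof}
We use induction on $|J|$, the case $J = \emptyset$ being trivial.
Fix $k \in J$ and view $E_J(u)$ as a rational function of $y_k$.
Its poles are at most simple, and lie among $y_k = y_l$ and $y_k = t^{\pm 1} y_l$
($l \ne k$).
There is no pole at $y_k = y_l$, because $(y_k-y_l) E_J(u)$ is antisymmetric in
$y_k$ and $y_l$.

The terms singular at $y_k = t y_l$ are those with $k \in I$ and $l \notin I$.
In such a term, each further index $j$ is linked to $\{k,l\}$ by exactly one
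factor, namely $K(y_l/y_j)$ if $j \in I$ and $K(y_j/y_k)$ if $j \notin I$.
These two agree at $y_k = t y_l$.
Hence the residue is $u E_{J \setminus \{k,l\}}(u)$ times a factor free of $u$.
Exchanging $k$ and $l$ gives the same conclusion at $y_l = t y_k$.
Finally, $E_J(u) \to (1+u) E_{J \setminus \{k\}}(u)$ as $y_k \to \infty$.

By the induction hypothesis, $E_J(u) - u^{|J|} E_J(1/u)$ therefore has no poles
in $y_k$ and vanishes at infinity. So it is zero.
\end{demo}

The second step is to specialize the variables $y_k$.

\begin{lemma} \label{lem:2}
With $a_i \le s_i \le b_i$ for all $i \le n$ in both sums, we have
$$
\sum_s \overline{V}(s) u^{|s|} = \sum_s \overline{V}(s) u^{L+b_n-|s|}.
$$
\end{lemma}

\begin{demo}{Proof}
Let $J$ be the union of the disjoint integer intervals $(a_i,b_i]$, and put
$y_k = q^k t^{e_i}$ for $k \in (a_i,b_i]$.
No denominator of $E_J(u)$ vanishes, since the $y_k$ involve distinct powers of $q$.
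If $k$ and $k+1$ lie in the same interval, with $k \notin I$ and $k+1 \in I$,
then the term of $I$ contains $K(1/q) = 0$.
So only the sets $I = \bigcup_i (a_i,s_i]$ contribute.

From (\ref{eq:fF}) we have
$K(q^d t^m) = f(d;m)^2 / \bigl( f(d-1;m) f(d+1;m) \bigr)$ for $d \ge 1$ and $m \ge 0$.
Hence, for $A \le A' \le B \le B'$, telescoping gives
\begin{equation}
\prod_{A < k \le A'} \ \prod_{B < l \le B'} K(q^{l-k} t^m)
 =
\frac{ f(B-A;m) f(B'-A';m) }{ f(B-A';m) f(B'-A;m) }.
\label{eq:tele}
\end{equation}
The pairs $k \in I$, $l \notin I$ fall into two kinds of blocks.
For $i \le j$, those with $k \in (a_i,s_i]$ and $l \in (s_j,b_j]$ contribute,
by (\ref{eq:tele}),
$$
\frac{ f(s_j-a_i;e_{ij}) f(b_j-s_i;e_{ij}) }{ f(s_j-s_i;e_{ij}) f(b_j-a_i;e_{ij}) }.
$$
For $i<j$, those with $l \in (s_i,b_i]$ and $k \in (a_j,s_j]$ have
$K(y_l/y_k) = K(q^{k-l} t^{e_{ij}-1})$, and so contribute
$$
\frac{ f(a_j-s_i;e_{ij}-1) f(s_j-b_i;e_{ij}-1) }{ f(a_j-b_i;e_{ij}-1) f(s_j-s_i;e_{ij}-1) }.
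$$
The product of all these is $\overline{V}(s)$ times a non-zero factor independent
of $s$.
Since $|I| = \sum_i (s_i-a_i)$ and $|J| = \sum_i (b_i-a_i)$, Lemma~\ref{lem:1}
gives the claim.
\end{demo}

It remains to let $b_n$ tend to infinity.

\begin{demo}{Proof of Theorem~\ref{thm:local}}
The coefficients of $u^d$ are rational in $q$ and $t$, so we may take $0<q,t<1$.
Then $f(N;m)$ has a non-zero limit $f(\infty;m)$ as $N \to \infty$.
Put $b_n = N$ in Lemma~\ref{lem:2}, write $s_n = N-k$ on the right-hand side,
and compare the coefficients of $u^d$:
\begin{equation}
\sum_{|s| = d} \overline{V}(s)
 =
\sum_{k \ge 0,\ k+L-|s'| = d} \overline{V}(s',N-k).
\label{eq:coeff}
\end{equation}
For large $N$, both ranges are finite and independent of $N$.
By definition,
\begin{align*}
\overline{V}(s) &= V(s) \prod_{i \le n} f(N-s_i;e_{in}),
\\
V(s) &= V'(s') f(s_n-a_n;0)
\prod_{i<n}
\frac{ f(s_n-a_i;e_{in}) f(s_n-b_i;e_{in}-1) }{ f(s_n-s_i;e_{in}) f(s_n-s_i;e_{in}-1) },
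\end{align*}
and the last product tends to $1$ as $s_n \to \infty$.
So, with $\kappa = \prod_{i \le n} f(\infty;e_{in})$, we have
$$
\overline{V}(s) \to \kappa V(s),
\qquad
\overline{V}(s',N-k) \to \kappa f(k;0) V'(s')
\qquad (N \to \infty).
$$
After division by $\kappa$, the limit of (\ref{eq:coeff}) is the coefficient of
$u^d$ in the theorem.
\end{demo}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:3}

Let $P = S(\mu)$.
We use the coloring and the form of the weight given in \cite[Section~4]{Oka}.
The {\it color} $c(x)$ of a cell is its content, except that the cells $(i,i)$
with $i$ even receive a new color $0'$.
Adjoin the cell $\hat{1} = (0,1)$, with a color of its own and
$\sigma(\hat{1}) = 0$, and put $\hat{P} = P \cup \{ \hat{1} \}$.
The {\it adjacent} pairs of colors are
$$
c(\hat{1}) \sim 0, \qquad 0' \sim 1, \qquad k \sim k+1 \quad (k \ge 0).
$$
Note that two elements have adjacent colors if one covers the other.
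Let $\rho(i,j) = i+j$ be the {\it depth}, and put
$h(x,y) = (\rho(x)-\rho(y))/2$. Then
\begin{equation}
W_P(\sigma)
 =
\frac{
 \displaystyle \prod_{x<y,\ c(x) \sim c(y)} f\bigl( \sigma(x)-\sigma(y); h(x,y)-\tfrac12 \bigr)
}{
 \displaystyle \prod_{x<y,\ c(x) = c(y)}
 f\bigl( \sigma(x)-\sigma(y); h(x,y) \bigr) f\bigl( \sigma(x)-\sigma(y); h(x,y)-1 \bigr)
},
\label{eq:W}
\end{equation}
where $x$ and $y$ range over $\hat{P}$.
Indeed, consider the factor $U_{i,j}$ or $U'_i$ of a cell $x$.
Each fraction in it equals $1$ when both subtracted entries lie in rows $\le 0$.
Exactly one of them does so only in the first fraction of $U'_i$ with $2m = i-1$,
where the numerator refers to $\hat{1}$.
What remains, apart from $f(0;0) = 1$, are the factors of (\ref{eq:W}) in which
$x$ is the lower element.

We introduce one more variable $z_{0'}$, let $\vectz[H]$ stand for
$\prod_{x \in H} z_{c(x)}$, and put
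$$
Z_P = \sum_{\sigma \in \mathcal{A}(P)} W_P(\sigma) \prod_{x \in P} z_{c(x)}^{\sigma(x)}.
$$
Let $v$ be a minimal element of $P$, let $c = c(v)$, and put $P' = P \setminus \{v\}$.
The elements that interact with the color $c$ are arranged as follows.
\begin{enumerate}
\item[($*$)]
The elements of color $c$ form a chain $x_1 > \cdots > x_n = v$, and their depths
have the same parity.
The elements of $\hat{P}$ of adjacent color can be listed as
$x_1^+, x_1^-, \dots, x_{n-1}^+, x_{n-1}^-, x_n^+$, where $x_i^+$ covers $x_i$
and $x_i$ covers $x_i^-$.
For $i<n$, either $x_i^- > x_{i+1}^+$, or these two elements form a {\it diamond}:
both are covered by $x_i$ and both cover $x_{i+1}$.
\end{enumerate}
In fact, if $c \ge 1$, then $x_i = (i,i+c)$, and we take for $x_i^+$ and $x_i^-$
its left and right neighbors; these form diamonds.
If $v = (r,r)$, then the $x_i$ are the cells $(k,k)$ with $k \equiv r \pmod 2$,
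and we take $x_i^+ = (k-1,k)$ and $x_i^- = (k,k+1)$; then $x_i^- > x_{i+1}^+$.

Let $\phi_c$ be the substitution
$$
z_c \mapsto z_c^{-1}, \qquad z_d \mapsto z_c z_d \quad (d \sim c),
$$
fixing the other variables.
It permutes the Laurent monomials, so it can be applied to a series term by term.

\begin{lemma} \label{lem:3}
We have $Z_P = F(z_c) \, \phi_c(Z_{P'})$.
\end{lemma}

\begin{demo}{Proof}
Fix the values of $\sigma$, in an order-reversing way, at all elements not of
color $c$, and put $a_i = \sigma(x_i^+)$ and $b_i = \sigma(x_i^-)$.
By exchanging the names of $x_i^-$ and $x_{i+1}^+$ in a diamond if necessary,
we may assume that $a_1 \le b_1 \le a_2 \le \cdots \le a_n$.
A covering relation that involves $x_i$ also involves some $x_j^\pm$.
Hence the values $s_i = \sigma(x_i)$ complete $\sigma$ to a $P$-partition exactly
when $a_i \le s_i \le b_i$ for $i<n$ and $s_n \ge a_n$.
For a $P'$-partition we just omit $s_n$.

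Put $e_i = h(x_i,x_1)$ and note that $\rho(x_i^\pm) = \rho(x_i) \mp 1$.
In (\ref{eq:W}), the pairs $x_j < x_i^+$ and $x_j^- < x_i$ ($i \le j$) give the
first product of (\ref{eq:V}), without the factors containing $b_n$.
The pairs $x_j < x_i^-$, $x_j^+ < x_i$ and $x_j < x_i$ ($i<j$) give the second
product.
So the factors that involve the color $c$ multiply to $V(s)$ for $P$ and to
$V'(s')$ for $P'$, while the other factors are common to $P$ and $P'$ and do not
depend on $s$.

Since $L$ is the sum of $\sigma$ over the elements of color adjacent to $c$,
the effect of $\phi_c$ on the monomial of a $P'$-partition is to replace
$z_c^{|s'|}$ by $z_c^{L-|s'|}$.
Now apply Theorem~\ref{thm:local} with $u = z_c$ and sum over the fixed values.
\end{demo}

The hooks change by the same substitution.

\begin{lemma} \label{lem:4}
For $x \in P'$, we have $\phi_c(\vectz[H_{P'}(x)]) = \vectz[H_P(x)]$.
\end{lemma}

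\begin{demo}{Proof}
Let $x = (i,j)$ and $H = H_{P'}(x) = H_P(x) \setminus \{v\}$.
The substitution multiplies $\vectz[H]$ by $z_c^\delta$, where
$$
\delta = \#\{ y \in H : c(y) \sim c \} - 2 \, \#\{ y \in H : c(y) = c \}.
$$
We must show that $\delta = 1$ if $v \in H_P(x)$, and $\delta = 0$ otherwise.
The hook $H$ consists of at most two strips: its part in row $i$ and column $j$,
and row $j+1$.
A strip has one cell of each content in an interval $[p,p']$.
Here $p'$ is the content of the last cell of a row of $P'$, and $p$ is $0$ or the
content of the last cell of a column.

Suppose that $c \ge 1$.
A strip contributes $1$ to $\delta$ for each of the conditions $p' = c-1$ and
$p = c+1$ that it satisfies, and $-1$ for each of $p' = c$ and $p = c$.
Since $v$ is a corner of $P$, no row or column of $P'$ ends in content $c$.
A row ends in content $c-1$ exactly when it is the row of $v$, and a non-empty
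column ends in content $c+1$ exactly when it is the column of $v$.
So $\delta = 1$ if $v$ lies in row $i$, column $j$ or row $j+1$
(these cases exclude each other), and $\delta = 0$ otherwise.

Suppose that $v = (r,r)$.
Then $v \in H_P(x)$ exactly when $j \in \{ r-1, r \}$, and in that case $H$ has
one cell of color $1$ and none of color $c$.
If $j<r-1$, it has two cells of color $1$ and one of color $c$.
If $j>r$, it has none of either color.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main} (b)}
We claim that $Z_P = \prod_{x \in P} F(\vectz[H_P(x)])$.
This is trivial for $P = \emptyset$.
If it holds for the shifted shape $P'$, then it holds for $P$ by
Lemmas~\ref{lem:3} and \ref{lem:4}, because $\vectz[H_P(v)] = z_c$.
Now put $z_{0'} = z_0$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main} (a)}
As Okada observed for his own proof, it is enough to make the diagonal of a
shifted shape vanish.
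Let $\lambda$ have $r$ parts, and put $\mu_i = \lambda_i+r-i+1$ and $z_0 = 0$ in (b).
On the left-hand side, only those $\sigma$ survive that vanish on the diagonal,
and hence in the first $r$ columns.
They correspond to the $\pi \in \mathcal{A}(D(\lambda))$ by
$\pi_{i,j} = \sigma_{i,j+r}$.
The cells of the first $r$ columns have weight $1$, and
$U_{i,j+r}(\sigma) = U_{i,j}(\pi)$.
On the right-hand side, the hook of a cell in the first $r$ columns meets the
diagonal and gives $F(0) = 1$.
The other hooks are those of $D(\lambda)$, moved $r$ steps to the right.
Renaming $z_{k+r}$ as $z_k$, we obtain (a).
\end{demo}

\section{Okada's conjecture for $d$-complete posets} \label{sec:4}

Let $P$ be a connected $d$-complete poset in the sense of R.~Proctor
\cite{Proc1, Proc2}, and let $c$ be its $d$-complete coloring by the vertices of
its top tree.
For the definitions, including that of the hook monomials $\vectz[H_P(x)]$,
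see \cite[Section~4]{Oka} or \cite[Section~2]{NO}.
Form $\hat{P}$ by adjoining a new maximum $\hat{1}$, whose color is adjacent only
to that of the maximum of $P$.
We need only the following known facts.
The first is in \cite[\S 3]{Proc1}.
The others, which go back to Proctor and to J.~Stembridge \cite{Stem}, are
collected in \cite[Section~2]{NO}.
\begin{enumerate}
\item[(P1)]
All saturated chains from $x$ to $\hat{1}$ have the same length $\rho(x)$.
\item[(P2)]
If $x$ covers $y$, then $c(x) \sim c(y)$.
Elements of equal or adjacent colors are comparable.
\item[(P3)]
If exactly $k$ elements above $x \in P$ have the color $c(x)$, then exactly
$2k+1$ elements of $\hat{P}$ above $x$ have a color adjacent to $c(x)$.
\item[(P4)]
If $p_1, p_2, \dots$ is a linear extension of $P$, listed from the bottom, then
$\vectz[H_P(p_k)] = \phi_{c(p_1)} \cdots \phi_{c(p_{k-1})} (z_{c(p_k)})$.
\end{enumerate}
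In the notation of \cite{NO}, (P3) is the relation
$\langle \alpha^\vee(x), \lambda_P - \sum_{y \in P,\, y>x} \alpha(y) \rangle = 1$,
which expresses that $w_P$ is $\lambda_P$-minuscule, and (P4) is the formula
$\vectz[H_P(p)] = e^{\beta(p)}$.
With $\sigma(\hat{1}) = 0$ and the depth $\rho$ of (P1), formula (\ref{eq:W}) is
Okada's weight, and his conjecture is the following statement.

\begin{theorem} \label{thm:dc}
For every connected $d$-complete poset $P$, we have
$$
\sum_{\sigma \in \mathcal{A}(P)} W_P(\sigma) \prod_{x \in P} z_{c(x)}^{\sigma(x)}
 =
\prod_{x \in P} F(\vectz[H_P(x)]).
$$
\end{theorem}

\begin{demo}{Proof}
Properties (P1)--(P3) pass to every order filter $Q$ of $P$.
We check ($*$) for a minimal element $v$ of $Q$.
By (P2), the elements of color $c(v)$ form a chain $x_1 > \cdots > x_n = v$.
Their depths have the same parity, because the colors form a tree and each
covering relation moves along an edge of it.
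By (P2) and (P3), there is one element of adjacent color above $x_1$, there are
two between $x_i$ and $x_{i+1}$, and there are no others.
The one above $x_1$ covers $x_1$, since any cover has adjacent color.
If $\rho(x_{i+1}) - \rho(x_i) = 2$, the two between $x_i$ and $x_{i+1}$ form a
diamond.
Otherwise they are the second and the next-to-last elements of a saturated chain
from $x_i$ down to $x_{i+1}$, and we call them $x_i^-$ and $x_{i+1}^+$.

The proof of Lemma~\ref{lem:3} uses only (\ref{eq:W}), ($*$), (P1) and (P2).
So $Z_Q = F(z_{c(v)}) \, \phi_{c(v)}(Z_{Q \setminus \{v\}})$.
Removing $p_1, p_2, \dots$ in turn, we obtain
$$
Z_P = \prod_k F\bigl( \phi_{c(p_1)} \cdots \phi_{c(p_{k-1})} (z_{c(p_k)}) \bigr),
$$
which is the desired product by (P4).
\end{demo}

\end{document}
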